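\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\SU}{\mathrm{SU}_q(2)}
\newcommand{\su}{\mathcal{U}_q(\mathrm{su}(2))}
\newcommand{\pq}{\IC\mathrm{P}^1_{q}}
\newcommand{\nablabar}{\overline{\nabla}}
\newcommand{\hs}[2]{\langle #1,#2\rangle}

\title[Holomorphic sections on the quantum projective line]
{Holomorphic sections on the quantum projective line \\
without the Peter--Weyl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Khalkhali, Landi and van Suijlekom
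that determines the holomorphic sections of the line bundles on the quantum
projective line and identifies the ring they form with the quantum plane.
Polynomial, continuous and square-integrable sections are treated together.
The harmonic analysis of quantum $\mathrm{SU}(2)$ is replaced by an integration by
parts and a short induction on the length of a word in the generators.
\end{abstract}

\maketitle

\section{Introduction}

The quantum projective line $\pq$ is a basic test case for noncommutative complex
geometry. Its complex structure appears in the work of Majid, who outlined a
geometric Borel--Weil construction for it and checked that the monomials in the
generators $a,c$ of $\SU$ are holomorphic sections of line bundles
\cite[Appendix~A]{Maj}; see also \cite[\S7.4.1]{BM}. Khalkhali, Landi and van
Suijlekom proved that these monomials span all the holomorphic sections, even among
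the continuous or square-integrable ones, and concluded that the homogeneous
coordinate ring of $\pq$ is the quantum plane \cite[Theorems~4.4 and~4.5]{KLvS}.

Their proof reads the answer off the Peter--Weyl basis of $L^2(\SU)$. It therefore
depends on the classification of the irreducible corepresentations, on the
completeness and orthogonality of their matrix elements, and on the formulae for the
action of $\su$ on these elements. Representation theory also underlies the quantum
Borel--Weil theorem of \cite{GZ} and the versions for polynomial sections over
quantum Grassmannians \cite{CMO} and irreducible quantum flag manifolds \cite{CDO}.
Recently the quantum plane has also been described as a ring of sections of
algebraic sheaves on two charts \cite{AKL}. That paper quotes the
differential-geometric theorem from \cite{KLvS}, and proposes the comparison of the
two settings as a programme.

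Here we prove the theorem, at all three levels of regularity, from the defining
relations of $\SU$ and the invariance and faithfulness of its Haar state. A section
is holomorphic when it is annihilated by the operator $F$ of $\su$. We do not solve
this equation, but look instead at the range of the adjoint operator $E$. The main
step is that \emph{every element of the coordinate algebra is a polynomial in $a$ and
$c$ plus an element in the range of $E$}. This is only a spanning statement, so it
can be checked on one word at a time and needs no basis of the algebra. No
coefficient has to be computed either, since it is enough to know that a sum of
powers of $q$ is not zero. Taking orthogonal complements then gives the theorem
directly in $L^2$.

Passing from a kernel to the range of an adjoint is of course the usual device of
Hodge theory; for Hodge decompositions on $\pq$ see \cite{OB}. For the trivial bundle
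our spanning statement is akin to the description of the Haar integral as the
cokernel of a divergence in \cite{BEL}. The contribution of this note is the direct
proof of that statement for all line bundles, and its use in place of the
Peter--Weyl theorem.

In \S\ref{se:bundles} we fix the notation and recall the definitions that enter the
theorem. The proof is in \S\ref{se:sections}. In \S\ref{se:final} we check that the
standard facts about the Haar state quoted in \S\ref{se:bundles} do not depend on the
Peter--Weyl theorem either.

\section{Line bundles on the quantum projective line}\label{se:bundles}

We follow the conventions of \cite{KLvS}. In particular $0<q<1$.

\subsection{The algebra of $\SU$}
~\\
Let $\A=\A(\SU)$ be the unital $*$-algebra with generators $a,c$ and relations
\begin{equation}\label{rel}
ac=qca,\qquad ac^*=qc^*a,\qquad cc^*=c^*c,\qquad a^*a+c^*c=aa^*+q^2cc^*=1 .
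\end{equation}
We mark the second column of the defining matrix with primes:
\[
\begin{pmatrix} a & a' \\ c & c' \end{pmatrix}
:=\begin{pmatrix} a & -qc^* \\ c & a^* \end{pmatrix}.
\]
Then $\A$ is spanned by the \emph{words} in the four letters $a,c,a',c'$, the empty
word being $1$. By \eqref{rel} and its adjoint relations,
\begin{equation}\label{move}
aa'=q\,a'a,\qquad cc'=q\,c'c,\qquad ac'=q\,a'c+1,\qquad ca'=q\,c'a-q .
\end{equation}
Thus $xy'-q\,x'y$ is a scalar for all $x,y\in\{a,c\}$.

The generators $K,E,F$ of $\su$ act on $\A$ from the left, and we write $Xf$ for
$X\triangleright f$. The operator $K$ is an algebra automorphism, while
\begin{equation}\label{leibniz}
X(fg)=(Xf)(Kg)+(K^{-1}f)(Xg),\qquad \text{for}\quad X=E,F .
\end{equation}
On the letters, with $x\in\{a,c\}$, the action is
\begin{equation}\label{action}
Kx=q^{-1/2}x,\quad Kx'=q^{1/2}x',\qquad Ex=x',\quad Ex'=0,\qquad Fx=0,\quad Fx'=x .
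\end{equation}
It is compatible with the involution:
\begin{equation}\label{star}
K^{-1}(f^*)=(Kf)^*,\qquad F(f^*)=-q^{-1}(Ef)^* .
\end{equation}
Indeed, these identities hold on letters and pass to products by \eqref{leibniz}.

We shall also use the standard $*$-representations $\pi_z$, $|z|=1$, of $\A$ on the
Hilbert space with orthonormal basis $e_0,e_1,\dots$. They are given by
\begin{equation}\label{pi}
\pi_z(a)e_k=\sqrt{1-q^{2k}}\;e_{k-1},\qquad \pi_z(c)e_k=z\,q^k e_k ,
\end{equation}
and the relations \eqref{rel} are immediate for these operators.

\subsection{The line bundles and their holomorphic structure}
~\\
For $n\in\IZ$ put $\cl_n=\{f\in\A : Kf=q^{n/2}f\}$. This is the span of the words in
which the number of primed letters minus the number of unprimed ones is $n$. Hence
\[
\A=\bigoplus\nolimits_{n\in\IZ}\cl_n,\qquad \cl_n\cl_m\subset\cl_{n+m},\qquad
\cl_n^*=\cl_{-n},\qquad E\cl_n\subset\cl_{n+2},\qquad F\cl_n\subset\cl_{n-2}.
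\]
The algebra $\cl_0$ is the coordinate algebra of $\pq$, and the bimodules $\cl_n$ are
its line bundles. The standard holomorphic structure on $\cl_n$ is
\[
\nablabar\phi=q^{-n+2}\,\omega_-\,(X_-\phi),\qquad X_-=q^{-1/2}FK,
\]
where $\omega_-$ is a member of a basis of the free module of $1$-forms on $\SU$.
Since $K$ is a nonzero scalar on $\cl_n$, the space of holomorphic sections is
\[
H^0(\cl_n,\nablabar):=\ker\nablabar=\{\phi\in\cl_n : F\phi=0\}.
\]

Let $\cp$ be the unital subalgebra generated by $a$ and $c$, that is, the span of the
words without primes. It is the direct sum of the spaces $\cp_n\subset\cl_{-n}$
spanned by such words of length $n$. We put $\cp_n=0$ for $n<0$. By \eqref{leibniz}
and \eqref{action} we have $F\cp=0$.

\subsection{Continuous and square-integrable sections}
~\\
Let $C(\SU)\supset\A$ be the universal $C^*$-algebra of the relations \eqref{rel}.
Its Haar state $h$ \cite{Wor2} is faithful \cite{Nagy}, and is invariant under the
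action of $\su$. In particular,
\begin{equation}\label{haar}
h(Kf)=h(f),\qquad h(Ff)=0,\qquad \text{for}\quad f\in\A .
\end{equation}
The Hilbert space $L^2(\SU)$ is the completion of $C(\SU)$ for the inner product
$\hs{f}{g}=h(f^*g)$. The first identity in \eqref{haar} makes $h$ vanish on $\cl_n$
for $n\neq0$, so the $\cl_n$ are mutually orthogonal.

The spaces $\Gamma(\cl_n)$ of continuous sections and $L^2(\cl_n)$ of
square-integrable sections are the closures of $\cl_n$ in $C(\SU)$ and in $L^2(\SU)$.
Equivalently, as one sees by averaging over the circle, they are the spectral
subspaces of the $\mathrm{U}(1)$-action $a\mapsto ua$, $c\mapsto uc$. As $h$ is
faithful, we have inclusions
\begin{equation}\label{incl}
\cl_n\subset\Gamma(\cl_n)\subset L^2(\cl_n).
\end{equation}
The operator $F$ is extended to these spaces by the familiar integration by parts.

\begin{lma}\label{parts}
For all $f,g\in\A$ one has $\hs{Ef}{g}=\hs{f}{Fg}$.
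\end{lma}
\begin{proof}
By orthogonality we may assume that $f\in\cl_{n-2}$ and $g\in\cl_n$. Then
\eqref{haar}, \eqref{leibniz} and \eqref{star} give
\[
0=h\big(F(f^*g)\big)=-q^{-1}\hs{Ef}{Kg}+\hs{Kf}{Fg}
=q^{n/2-1}\big(\hs{f}{Fg}-\hs{Ef}{g}\big). \qedhere
\]
\end{proof}

We give $F$ its maximal domain in $L^2(\SU)$, so that it is the adjoint of the
operator $E$ with domain $\A$. A section $\psi$ in $\Gamma(\cl_n)$ or $L^2(\cl_n)$ is
\emph{holomorphic} if $F\psi=0$, which means that
\begin{equation}\label{weak}
\psi\perp E\cl_{n-2}.
\end{equation}
This is the condition used in \cite{KLvS}. There $F$ is applied term by term to the
expansion of $\psi$ in an orthonormal basis $(b_i)$ whose linear span is $\A$, and by
Lemma~\ref{parts} the coefficient of $b_i$ in the result is $\hs{Eb_i}{\psi}$. The
kernel of $F$ on $L^2(\cl_n)$ will turn out to consist of polynomials. It is therefore
the same for any smaller domain containing $\cl_n$, such as a domain defined with the
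$C^*$-norm.

\section{Holomorphic sections on the quantum projective line}\label{se:sections}

In view of \eqref{weak} we first study the range of $E$. The holomorphic sections and
their ring are then found at once.

\subsection{The range of $E$}
~\\
The relations \eqref{move} say that, inside a word, a prime can be moved to an
adjacent unprimed letter at the cost of a factor $q^{\pm1}$ and of a multiple of a
shorter word.

\begin{prop}\label{range}
One has $\A=\cp+E\A$. Hence $\cl_n=\cp_{-n}+E\cl_{n-2}$ for all $n\in\IZ$.
\end{prop}
\begin{proof}
We show by induction on the length that every word $w$ lies in $\cp+E\A$. If $w$ has
no primes, it lies in $\cp$. Otherwise, erase one of its primes and call the
resulting word $v$. By \eqref{leibniz} and \eqref{action}, $Ev$ is a nonempty sum,
with positive coefficients, of the words obtained by adding one prime to $v$. Each of
these differs from $w$ at most in the positions of its primes. Moving the primes one
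step at a time, we write each of them as a power of $q$ times $w$, plus a linear
combination of shorter words. Therefore
\[
Ev=\lambda w+(\text{a linear combination of shorter words}),\qquad
\text{with}\quad\lambda>0 ,
\]
and $w\in\cp+E\A$ by the induction hypothesis. The second assertion follows by taking
components in $\cl_n$.
\end{proof}

For example, if $w=ac'$ then $v=ac$, and
\[
Ev=q^{-1/2}a'c+q^{1/2}ac'=(q^{-3/2}+q^{1/2})\,w-q^{-3/2}.
\]

\subsection{Holomorphic sections and the coordinate ring}
~\\
The following is \cite[Theorem~4.4]{KLvS}. We include the case $n=0$, which says that
the holomorphic functions on $\pq$ are constant.

\begin{thm}\label{sections}
For polynomial, continuous and square-integrable sections alike:
\begin{enumerate}
\item $H^0(\cl_n,\nablabar)=0$ for $n>0$;
\item $H^0(\cl_{-n},\nablabar)=\cp_n\simeq\IC^{n+1}$ for $n\geq0$, with basis
$\{a^jc^{n-j} : 0\le j\le n\}$.
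\end{enumerate}
\end{thm}
\begin{proof}
Let $m\in\IZ$. Since $F\cp=0$, Lemma~\ref{parts} shows that the finite-dimensional
space $\cp_{-m}$ is orthogonal to $E\cl_{m-2}$. By Proposition~\ref{range} their sum
is $\cl_m$, which is dense in $L^2(\cl_m)$. So $\cp_{-m}$ is the whole orthogonal
complement of $E\cl_{m-2}$ in $L^2(\cl_m)$. By \eqref{weak} it is the space of
holomorphic elements of $L^2(\cl_m)$, and by \eqref{incl} also that of $\Gamma(\cl_m)$
and of $\cl_m$. It is zero for $m>0$.

For $n\ge0$ the monomials $a^jc^{n-j}$ span $\cp_n$, because $ac=qca$. They are
linearly independent because, by \eqref{pi}, the vector $\pi_1(a^jc^{n-j})e_n$ is a
nonzero multiple of $e_{n-j}$.
\end{proof}

Sections are multiplied by means of the maps
$\cl_{-n}\otimes_{\cl_0}\cl_{-m}\to\cl_{-n-m}$ given by the product of $\A$. We arrive
at \cite[Theorem~4.5]{KLvS}.

\begin{thm}\label{ring}
With this product $R=\bigoplus_{n\geq0}H^0(\cl_{-n},\nablabar)$ is a graded algebra,
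and $x\mapsto a$, $y\mapsto c$ defines an isomorphism
\[
\IC\langle x,y\rangle/(xy-qyx)\;\simeq\;R .
\]
\end{thm}
\begin{proof}
By Theorem~\ref{sections}, $R$ is the subalgebra $\cp=\bigoplus_n\cp_n$ of $\A$. The
homomorphism is well defined since $ac=qca$. It sends the monomials $x^jy^k$, which
span the quantum plane, to the basis $a^jc^k$ of $R$, and so it is bijective.
\end{proof}

\section{Final remarks}\label{se:final}

Beyond the definitions, the proof has used only that $h$ is a faithful state
satisfying \eqref{haar}. These standard facts are inputs to \cite{KLvS} as well.
Since $h$ is often introduced through its values on the Peter--Weyl basis, it is
worth observing that they can be checked without that basis, from Woronowicz's
formula \cite{Wor2}
\[
h(f)=(1-q^2)\sum_{k\geq0}q^{2k}\int_{|z|=1}\hs{e_k}{\pi_z(f)e_k}\,\frac{|dz|}{2\pi}.
\]
Take this formula as the definition of a state $h$. It is faithful because the
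representations $\pi_z$ separate the elements of $C(\SU)$ \cite{Wor1,VS}, a fact about
operators satisfying \eqref{rel} in which the coproduct plays no part. It vanishes on
a monomial unless $a$ occurs in it as often as $a^*$, and $c$ as often as $c^*$. This
gives $h\circ K=h$. It also gives $h(Ff)=0$ for all of the monomials
$f=a^jc^{*m}c^k$ and $f=a^{*j}c^{*m}c^k$, which span $\A$, except possibly for
$f=a^*c^{*m}c^{m-1}$ with $m\geq1$. For these, writing $t=c^*c$, the Leibniz rule
yields
\[
Ff=\frac{q^{1/2-2m}}{1-q^2}\Big((1-q^{2m+2})\,t^m-(1-q^{2m})\,t^{m-1}\Big).
\]
Summing a geometric series gives $h(t^m)=(1-q^2)/(1-q^{2m+2})$, so again $h(Ff)=0$.
Finally, Proposition~\ref{range}, whose proof does not involve $h$, combines with
\eqref{star} to give $\cl_0=\IC+F\cl_2$. Hence only one state satisfies \eqref{haar},
and the formula does define the Haar state.

The same argument also determines the cokernel of $\nablabar$. Applying the involution
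to the direct sum $\cl_{2-n}=\cp_{n-2}\oplus E\cl_{-n}$ gives
$\cl_{n-2}=\cp_{n-2}^{\,*}\oplus F\cl_n$. So
$H^1(\cl_n,\nablabar)\simeq\cl_{n-2}/F\cl_n$ has dimension $n-1$ for $n\geq2$ and
vanishes otherwise, as for the bundle $\mathcal{O}(-n)$ on the Riemann sphere.

\end{document}
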